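\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\tr{\operatorname{tr}}
\def\E{\mathbb E}

\begin{document}

\title[The number of irrational pencils]{A subexponential bound for the number of irrational pencils on a K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact K\"ahler manifold has only finitely many fibrations over curves of genus at least two, and the known estimates of their number are at least exponential in the irregularity $q$. It is shown that exponential growth does not occur: there are at most $\exp(Cq^{2/3}\log q)$ such fibrations, where $C$ is an absolute constant. As applications, a new restriction on K\"ahler groups and a bound of order $\exp(C(K^2)^{1/3}\log K^2)$ for surfaces of general type are obtained.
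\end{abstract}

\maketitle

\section*{Introduction.}

\subsection{Terminology conventions}
Throughout the paper, $X$ is a connected compact K\"ahler manifold of dimension $n\ge2$, $V=H^0(X,\Omega^1_X)$, and $q=\dim V$ is the irregularity of $X$. The letter $C$ stands for absolute constants, which may change from one formula to another. In particular, they do not depend on $n$.

A {\it pencil} on $X$ will always mean a surjective holomorphic map $f:X\to Y$ with connected fibres onto a smooth curve of genus at least $2$. Two pencils are identified if they differ by an isomorphism of the target curves. We denote by $N(X)$ the number of pencils on $X$. If $X$ is projective, $N(X)$ is the number of one-variable function fields of genus at least $2$ which are contained and algebraically closed in $\mathbb C(X)$.

The finiteness of $N(X)$ goes back to de Franchis and Severi (see \cite{MP}), as does the finiteness of the set of maps from a given curve onto curves of genus at least $2$. Effective forms of these theorems were obtained by Howard and Sommese \cite{HS} and by Kani \cite{Ka}, and for targets of higher dimension by Heier \cite{He} and by Naranjo and Pirola \cite{NP}. All these bounds are at least exponential. For a curve of genus $g$, the recent bound of Tanabe \cite{Ta} is of order $(Cg)^{2g}$.

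For $N(X)$, the best general estimate in terms of $q$ known to us comes from B\'ezout's theorem. To a pencil $f:X\to Y$ one attaches the subspace $U_f=f^*H^0(Y,\Omega^1_Y)$ of $V$. By the Castelnuovo--de Franchis theorem (see \cite{Ca1}), two independent forms $\alpha,\beta\in V$ satisfy $\alpha\wedge\beta=0$ if and only if they lie in a common $U_f$. Hence the pencils are in bijection with the connected components of a linear section of the Grassmannian of $2$-planes in $V$, and
\begin{equation}\label{catalan}
N(X)\le\frac1{q-1}\binom{2q-4}{q-2}\qquad(q\ge2).
\end{equation}
The right hand side is $4^{q-o(q)}$. One is thus led to ask whether $N(X)$ can really grow exponentially. Two examples show that neither linear algebra nor topology prevents it.

First, a general linear section of codimension $2q-4$ of the Grassmannian consists of exactly as many points as in (\ref{catalan}). So this estimate cannot be improved for an arbitrary skew-symmetric product on $V$.

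Second, Salter \cite{Sa} constructed closed $4$-manifolds which are surface bundles over surfaces of genus at least $2$ in many ways. The number of the corresponding fibre subgroups of the fundamental group is exponential in the Euler characteristic, while the first Betti number is at most linear in it.

\subsection{Principal results}
We answer the above question in the negative.

\begin{thm}\label{main1}
Let $X$ be a compact K\"ahler manifold of irregularity $q\ge2$. Then
$$N(X)\le\exp\big(Cq^{2/3}\log q\big).$$
\end{thm}

The quantity which actually governs the estimate is the rank of the product of $1$-forms.

\begin{thm}\label{main2}
Let $X$ be a compact K\"ahler manifold of irregularity $q\ge 2$, and let $r$ be the rank of the map $\bigwedge^2V\to H^0(X,\Omega^2_X)$. Then
$$N(X)\le\exp\big(Cr^{1/3}\log q\big).$$
\end{thm}

Since $r\le q^2$, Theorem \ref{main1} follows from Theorem \ref{main2}. As a consequence, a K\"ahler group has only subexponentially many, in terms of its first Betti number, finitely generated normal subgroups with hyperbolic surface group quotient. Another consequence is a bound for minimal surfaces of general type whose logarithm is of order $(K^2)^{1/3}\log K^2$.

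We do not claim that the exponents are optimal. Products of curves of genus $2$ have $q/2$ pencils, and we do not know whether a polynomial bound holds. The proof relies on holomorphic $2$-forms, so it gives no information on the number of maps from a single curve.

\subsection{Contents of the paper}
In Section 1, the Hodge index theorem is used to represent the pencils by points of a sphere, and two estimates for the product of $1$-forms are derived. For an earlier study of the Hermitian cup product which underlies this construction, see Causin and Pirola \cite{CP}. In Section 2, we bound the number of pencils whose points are far from each other. Packing arguments are customary in this subject, see \cite{Ka,NP}; here we use in addition the quadratic equation $\alpha\wedge\beta=0$. The tool is Eldan's stochastic localization \cite{El}, in the form described by El Alaoui and Montanari \cite{EM}. The idea of exploiting quadratic equations by a reweighting of subexponential cost is due to Barak, Kothari and Steurer \cite{BKS}, who applied it to an algorithmic problem. In Section 3, the separation hypothesis is removed and Theorem \ref{main2} is proved. The applications are collected in Section 4.

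\section{Products of holomorphic 1-forms.}

\subsection{Preliminary definitions}\label{prelim}
Fix a K\"ahler form $\omega$ on $X$. Let $H\subset H^0(X,\Omega^2_X)$ be the span of the forms $v\wedge w$, $v,w\in V$, so that $\dim H=r$. We equip $H$ with the Hermitian inner product
$$\langle\varphi,\varphi'\rangle=\int_X\varphi\wedge\overline{\varphi'}\wedge\omega^{n-2}$$
and denote the associated norm by $\|\cdot\|$. On $L=H^{1,1}(X,\mathbb R)$ consider the form $a\cdot b=\int_Xa\wedge b\wedge\omega^{n-2}$, extended bilinearly to $L\otimes\mathbb C$. By the Hodge index theorem its signature is $(1,\dim L-1)$. A vector $a\in L$ will be called {\it positive} if $a\cdot a\ge0$ and $a\cdot[\omega]>0$.

For $v,w\in V$ put $Q(v,w)=[\,i\,v\wedge\bar w\,]\in L\otimes\mathbb C$ and $Q(v)=Q(v,v)$. Then
\begin{equation}\label{basic}
\langle v\wedge w,\,v'\wedge w'\rangle=Q(v,v')\cdot Q(w,w').
\end{equation}
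In particular, $Q(v)\cdot Q(v)=0$, and $Q(v)$ is positive for $v\ne0$.

By a {\it normalization} we mean a positive vector $h\in L$ with $h\cdot h=1$. It need not be a K\"ahler class. The orthogonal complement $h^\perp$ is negative definite. Changing the sign of the form on $h^\perp$, we obtain a Euclidean norm $|\cdot|$ on $L$, and $|a\cdot b|\le|a||b|$ for $a,b\in L\otimes\mathbb C$. A normalization also defines a Hermitian norm on $V$, namely $|v|^2=h\cdot Q(v)$. For $v\ne0$ we can write
$$Q(v)=|v|^2\,(h+u(v)),$$
where $u(v)$ is a unit vector of $h^\perp$. Formula (\ref{basic}) now gives
\begin{equation}\label{chord}
\|v\wedge w\|^2=\tfrac12\,|v|^2|w|^2\,|u(v)-u(w)|^2\le2|v|^2|w|^2.
\end{equation}
In Sections 1 and 2 the normalization is fixed but arbitrary.

\subsection{The points associated with pencils}

\begin{lem}\label{pencil}
For a pencil $f$, the map $u$ takes a constant value $u_f$ on $U_f\setminus\{0\}$. Moreover:
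\begin{itemize}
\item[$(i)$] distinct pencils have distinct points $u_f$;
\item[$(ii)$] if $\alpha,\beta\in U_f$ are orthonormal, then for all $v,w\in V$
$$\|\alpha\wedge w+v\wedge\beta\|^2=(h+u_f)\cdot\big(Q(v)+Q(w)\big);$$
\item[$(iii)$] if $N(X)\ge2$, then $q\le2r$.
\end{itemize}
\end{lem}

\begin{proof}
The product of two elements of $U_f$ is zero, so $u$ is constant on $U_f\setminus\{0\}$ by (\ref{chord}).

Let $\alpha\in U_f$ and $\alpha'\in U_{f'}$ be non-zero. If $u_f=u_{f'}$, then $\alpha\wedge\alpha'=0$. Hence $\alpha'$ restricts to zero on a general fibre of $f$, and $f'$ is constant on this fibre. By symmetry, $f$ and $f'$ have the same general fibres and therefore coincide. This proves $(i)$. If $f\ne f'$, the map $v\mapsto(\alpha\wedge v,\alpha'\wedge v)$ from $V$ to $H\oplus H$ is injective, because a non-zero element $v$ of its kernel would satisfy $u_f=u(v)=u_{f'}$. This proves $(iii)$.

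On $U_f$ we have $Q(\alpha)=|\alpha|^2(h+u_f)$. By polarization, $Q(\alpha,\beta)=0$ for orthogonal $\alpha,\beta\in U_f$. Then $\alpha\wedge w$ and $v\wedge\beta$ are orthogonal by (\ref{basic}), and $(ii)$ follows from the same formula.
\end{proof}

\subsection{Two estimates for the product}
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm of operators and tensors, and $\xi\xi^*$ for the operator $\eta\mapsto\langle\eta,\xi\rangle\xi$ on a Hermitian space. Recall that $0\le A\le A'$ implies $\|A\|_2\le\|A'\|_2$. Let $\mu:V\otimes V\to H$ be the map $v\otimes w\mapsto v\wedge w$, and let $e_1,\dots,e_q$ be an orthonormal basis of $V$.

\begin{lem}\label{flat}
For any Hermitian operator $S\ge0$ on $V$,
$$\|\mu(S\otimes S)\mu^*\|_2\le3\tr S^2.$$
Furthermore, $\|\mu\mu^*\|_2\le4\sqrt r$ and $\sum_{j,k}\|e_j\wedge e_k\|^2\le4r$.
\end{lem}

\begin{proof}
Call a tensor {\it simple} if it has the form $\tau=\xi\otimes\eta-\eta\otimes\xi$ with $\xi,\eta\in V$. One can always choose $\xi$ orthogonal to $\eta$. Then $|\tau|^2=2|\xi|^2|\eta|^2$ and $\mu\tau=2\,\xi\wedge\eta$, so (\ref{chord}) gives
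\begin{equation}\label{simple}
\|\mu\tau\|^2\le4|\tau|^2\quad\text{for simple }\tau.
\end{equation}

Let $t_1,\dots,t_n$ be a measurable unitary frame of the holomorphic tangent bundle of $X$. Up to a positive factor, $\|\varphi\|^2$ is the integral over $X$ of $\sum_{j<k}|\varphi(t_j,t_k)|^2$. At each point of $X$, the functional $v\otimes w\mapsto(v\wedge w)(t_j,t_k)$ is the inner product with a simple tensor. Consequently,
$$\Lambda:=\mu^*\mu=\int\tau\tau^*\,d\pi(\tau)$$
for some positive measure $\pi$ on the set of simple tensors. The operator $\widetilde S=S\otimes S$ takes simple tensors to simple ones. Therefore, by (\ref{simple}),
\begin{align*}
\|\mu\widetilde S\mu^*\|_2^2&=\tr(\Lambda\widetilde S\Lambda\widetilde S)=\int\|\mu\widetilde S\tau\|^2d\pi\le4\int|\widetilde S\tau|^2d\pi\\
&=4\tr(\widetilde S\Lambda\widetilde S)=4\sum_{j,k}\|Se_j\wedge Se_k\|^2.
\end{align*}
By (\ref{chord}), the last expression is at most $8(\tr S^2)^2$, which proves the first assertion.

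For $S=1$ the same computation reads $\tr\Lambda^2\le4\tr\Lambda$. Since $\Lambda$ has rank $r$, we also have $(\tr\Lambda)^2\le r\tr\Lambda^2$. Hence $\tr\Lambda\le4r$ and $\tr\Lambda^2\le16r$. These are the two remaining inequalities.
\end{proof}

Regard $W=V\oplus V$ as a real Euclidean space of dimension $4q$, with scalar product $(\cdot,\cdot)$. Define a symmetric bilinear map $B:W\times W\to H$ by
$$B(y,y')=v\wedge w'+v'\wedge w,\qquad y=(v,w),\quad y'=(v',w').$$
It is in fact complex bilinear, and (\ref{chord}) implies
\begin{equation}\label{Bbound}
\|B(y,y')\|^2\le2|y|^2|y'|^2.
\end{equation}
By a {\it projection} we mean the orthogonal projection of $H$ onto a complex subspace. To a projection $P$ we attach the following $4$-tensor on $W$:
$$T_P(y_1,y_2,y_3,y_4)=\operatorname{Re}\langle PB(y_1,y_2),PB(y_3,y_4)\rangle.$$

\begin{lem}\label{tensor}
Let $P$ be a projection of rank $k$. Then:
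\begin{itemize}
\item[$(i)$] if $y,y'$ are independent identically distributed random vectors in $W$ with mean zero and covariance operator $\Sigma$, then
$$\E\|PB(y,y')\|^2\le C\sqrt k\,\tr\Sigma^2;$$
\item[$(ii)$] $\|T_P\|_2\le C\sqrt r$.
\end{itemize}
\end{lem}

\begin{proof}
Write $y=(v,w)$ and put $S'=\E vv^*$, $S''=\E ww^*$, $S=S'+S''$. From $(\xi+\eta)(\xi+\eta)^*\le2\xi\xi^*+2\eta\eta^*$ and independence we obtain
\begin{equation}\label{Gamma}
\Gamma:=\E\,B(y,y')B(y,y')^*\le4\mu(S'\otimes S'')\mu^*\le4\mu(S\otimes S)\mu^*.
\end{equation}
The operators $S'$ and $S''$ are the diagonal blocks of the Hermitian operator $\E yy^*$ on $V\oplus V$. If $J$ denotes the multiplication by $i$ in $W$, then
$$\|\E yy^*\|_2^2=\E(y,y')^2+\E(y,Jy')^2=\tr\Sigma^2+\tr(\Sigma J\Sigma J^{-1})\le2\tr\Sigma^2.$$
Hence $\tr S^2\le4\tr\Sigma^2$, and $\|\Gamma\|_2\le48\tr\Sigma^2$ by Lemma \ref{flat}. As $\E\|PB(y,y')\|^2=\tr(P\Gamma)\le\sqrt k\,\|\Gamma\|_2$, this gives $(i)$.

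Now take for $y$ the standard Gaussian vector of $W$. Then $S'=S''=2$, so that $\|\Gamma\|_2\le64\sqrt r$ by (\ref{Gamma}) and Lemma \ref{flat}. In this case $\Gamma=\sum_{a,b}B_{ab}B_{ab}^*$, where the $B_{ab}$ are the values of $B$ on the pairs of vectors of an orthonormal basis of $W$. Thus
$$\|T_P\|_2^2\le\sum_{a,b,c,d}|\langle PB_{ab},PB_{cd}\rangle|^2=\|P\Gamma P\|_2^2\le\|\Gamma\|_2^2,$$
which gives $(ii)$.
\end{proof}

\section{Separated families of pencils.}

\subsection{The packing estimate}

\begin{prop}\label{packing}
Let $0<\delta\le1$, and let $f_1,\dots,f_N$ be pencils such that, for some normalization, $|u_{f_i}-u_{f_j}|\ge\delta$ whenever $i\ne j$. Then
$$N\le\exp\big(C\delta^{-8}r^{1/3}\big).$$
\end{prop}

The proof occupies the whole of this section. We may assume that $N\ge2$, and then $r\ge1$. Put $u_i=u_{f_i}$, choose orthonormal forms $\alpha_i,\beta_i\in U_{f_i}$, and let $x_i=(\alpha_i,\beta_i)\in W$. We have
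\begin{equation}\label{xi}
|x_i|^2=2,\qquad B(x_i,x_i)=0,\qquad|x_i-x_j|\ge\delta/2\quad(i\ne j).
\end{equation}
The last inequality follows from (\ref{chord}), since
$$\delta^2/2\le\|\alpha_i\wedge\alpha_j\|^2=\|\alpha_i\wedge(\alpha_j-\alpha_i)\|^2\le2|x_i-x_j|^2.$$

We shall observe a random one of the vectors $x_i$ through Gaussian noise. After a time of order $r^{1/3}$, the fourth cumulant of the conditional distribution becomes negligible, on average, against the tensors $T_P$. Together with the equation $B(x_i,x_i)=0$, this forces the conditional distribution to have a large atom, which is possible only if $N$ is small.

\subsection{The observation process}
Let $x$ be uniformly distributed on $\{x_1,\dots,x_N\}$, let $(g_s)_{s\ge0}$ be an independent standard Brownian motion in $W$, and put $z_s=sx+g_s$. Since all the $x_i$ have the same norm, Bayes' formula shows that the conditional probability of $x=x_i$, given the process $z$ up to time $s$, is
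$$\nu_s(i)=\exp\big((z_s,x_i)-\phi(z_s)\big),\qquad\text{where}\quad\phi(z)=\log\sum_j\exp(z,x_j).$$
The mean, the covariance operator, and the fourth cumulant of this conditional distribution are
$$m_s=\nabla\phi(z_s),\qquad\Sigma_s=\nabla^2\phi(z_s),\qquad\kappa_s=\nabla^4\phi(z_s).$$
Clearly, $|m_s|^2+\tr\Sigma_s=2$.

Let us recall the basic identity of stochastic localization (see \cite{El,EM}). By L\'evy's criterion, $\tilde g_s=z_s-\int_0^sm_\sigma\,d\sigma$ is a Brownian motion in the filtration of $z$. Differentiating $\Delta\phi+|\nabla\phi|^2=2$ and applying It\^o's formula, one gets $dm_s=\Sigma_s\,d\tilde g_s$. Therefore
\begin{equation}\label{energy}
\E|m_s-m_{s_0}|^2=\int_{s_0}^s\E\tr\Sigma_\sigma^2\,d\sigma\quad(s_0\le s),\qquad\int_0^\infty\E\tr\Sigma_\sigma^2\,d\sigma\le2.
\end{equation}

Let $K$ be a positive integer, to be chosen in Subsection \ref{end}, and put $t=Kr^{1/3}$. Divide $[0,2Kt]$ into $K$ intervals of length $2t$. On one of them, say $[s_0,s_0+2t]$, the integral of $\E\tr\Sigma_\sigma^2$ is at most $2/K$. Hence there is $s\in[s_0+t,s_0+2t]$ such that
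\begin{equation}\label{choice}
\E|m_s-m_{s_0}|^2\le2/K,\qquad\E\tr\Sigma_s^2\le2/t.
\end{equation}
From now on these $s_0$ and $s$ are fixed. Note that $t\le s\le2K^2r^{1/3}$.

Given the process $z$, draw $x'$ and $x''$ independently according to $\nu_s$, and put $y=x'-m_s$, $y'=x''-m_s$. We write $\E_s$ for the expectation over these two draws only, and $\E$ for the full expectation. For a projection $P$ which depends measurably on $z_{s_0}$, put
$$a(P)=\E\|PB(m_s,y)\|^2,\qquad b(P)=\E\|PB(y,y')\|^2.$$
When $P$ is the identity, we write simply $a$ and $b$.

\subsection{The fourth cumulant}

\begin{lem}\label{cumulant}
For any such $P$, we have $|2a(P)-b(P)|\le C/K$.
\end{lem}

\begin{proof}
The tensor $\kappa_s$ is obtained from $\E_s\,y^{\otimes4}$ by subtracting the three products of two covariances. Its contraction with $T_P$ is therefore
$$(T_P,\kappa_s)=\E_s\|PB(y,y)\|^2-\|\E_sPB(y,y)\|^2-2\,\E_s\|PB(y,y')\|^2.$$
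The first two terms form the variance of $PB(y,y)$. Since $B(x',x')=0$, we have $B(y,y)=-2B(m_s,y)-B(m_s,m_s)$, so this variance equals $4\,\E_s\|PB(m_s,y)\|^2$. Thus
\begin{equation}\label{identity}
\E(T_P,\kappa_s)=4a(P)-2b(P).
\end{equation}

Now condition on $x$ and $z_{s_0}$. Then $P$ is constant, and $z_s=z+\sqrt{s-s_0}\,g$, where $z$ is a constant vector and $g$ is a standard Gaussian vector. If $F$ is a smooth function on $W$ which is bounded together with its derivatives, Gaussian integration by parts and Bessel's inequality for the Hermite polynomials of degree three give
$$\|\E_g\nabla^3F(g)\|_2^2\le6\,\E_gF(g)^2.$$
Apply this to the coordinates of $\nabla\phi(z+\sqrt{s-s_0}\,g)$ and sum. As $|\nabla\phi|^2\le2$ and $s-s_0\ge t$, we obtain $\|\E_g\kappa_s\|_2^2\le12\,t^{-3}$. By Lemma \ref{tensor}$(ii)$,
$$|\E(T_P,\kappa_s)|\le C\sqrt r\,t^{-3/2}=CK^{-3/2}.$$
It remains to compare this with (\ref{identity}).
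\end{proof}

Our next aim is the inequality
\begin{equation}\label{bsmall}
b\le C/K.
\end{equation}
We distinguish two cases.

\textsf{Case $I$.} $q\le r^{2/3}$.

\textsf{Case $II$.} $q>r^{2/3}$.

\subsection{Analysis of Case $I$}
Let $P$ be the projection onto the orthogonal complement of $B(m_{s_0},W)$. The latter is a complex subspace of $H$ of dimension at most $2q$. Since $PB(m_s,y)=PB(m_s-m_{s_0},y)$, inequalities (\ref{Bbound}) and (\ref{choice}) give
$$a(P)\le2\,\E\big(|m_s-m_{s_0}|^2\tr\Sigma_s\big)\le8/K.$$
By Lemma \ref{cumulant}, $b(P)\le C/K$. On the other hand, Lemma \ref{tensor}$(i)$, applied conditionally on the process $z$, together with (\ref{choice}) gives
$$b(1-P)\le C\sqrt{q}\;\E\tr\Sigma_s^2\le C\sqrt q/t\le C/K.$$
As $b=b(P)+b(1-P)$, we get (\ref{bsmall}).

\subsection{Analysis of Case $II$}
By the last inequality of Lemma \ref{flat}, one of the basis vectors of $V$, which we call $e$, satisfies $\sum_k\|e\wedge e_k\|^2\le4r/q$. Consider the non-negative quadratic form
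$$\psi(v,w)=\|e\wedge v\|^2+\|e\wedge w\|^2$$
on $W$. Its trace is at most $16r/q$. By (\ref{chord}) and the triangle inequality for $u(v)$, $u(e)$, $u(w)$,
$$\|v\wedge w\|^2\le2\|e\wedge v\|^2|w|^2+2|v|^2\|e\wedge w\|^2.$$
It follows that
$$\|B(y,y')\|^2\le4\big(\psi(y)|y'|^2+|y|^2\psi(y')\big),$$
and hence $b\le16\,\E\psi(y)$. The vector $y$ has the same distribution as $x-m_s$, and the conditional mean $m_s$ minimizes $\E\psi(x-m)$ among all functions $m$ of $z_s$. Comparing it with $m=z_s/s$, we find
$$\E\psi(y)\le\E\psi(g_s/s)=\frac{\tr\psi}s\le\frac{16r}{qt}\le\frac{16}K.$$
So (\ref{bsmall}) holds in this case too.

\subsection{End of the proof}\label{end}
By (\ref{bsmall}) and Lemma \ref{cumulant} with $P=1$, there is an absolute constant $C_1$ such that
\begin{equation}\label{upper}
a+b\le C_1/K.
\end{equation}

Let us estimate $a+b$ from below. Since $x'=m_s+y$ and $\E_sy=0$, we have $a+b=\E\|B(x',y')\|^2$. Put $\bar u=\sum_i\nu_s(i)u_i$. For any $(v,w)\in W$, Lemma \ref{pencil}$(ii)$ gives
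$$\sum_i\nu_s(i)\,\|B(x_i,(v,w))\|^2=(h+\bar u)\cdot\big(Q(v)+Q(w)\big)\ge(1-|\bar u|)\big(|v|^2+|w|^2\big).$$
Consequently, $\E_s\|B(x',y')\|^2\ge(1-|\bar u|)\tr\Sigma_s$. Let $\theta=1-\sum_i\nu_s(i)^2$ be the conditional probability that $x'\ne x''$. The separation hypothesis and (\ref{xi}) yield
$$1-|\bar u|\ge\frac{1-|\bar u|^2}2=\frac14\sum_{i,j}\nu_s(i)\nu_s(j)|u_i-u_j|^2\ge\frac{\theta\delta^2}4$$
and $\tr\Sigma_s=\frac12\E_s|x'-x''|^2\ge\theta\delta^2/8$. Thus $a+b\ge\delta^4\,\E\theta^2/32$.

Take $K=\lceil128\,C_1\delta^{-4}\rceil$. Then (\ref{upper}) implies $\E\theta^2\le1/4$, and therefore
\begin{equation}\label{atom}
\E\sum_i\nu_s(i)^2\ge\frac12.
\end{equation}
Let $\bar x$ be the average of the $x_j$. By convexity of the exponential function, $\nu_s(i)\le N^{-1}\exp(z_s,x_i-\bar x)$. Since $|x_i-\bar x|^2\le8$, we get
$$\E\big(\nu_s(i)\mid x=x_i\big)\le\frac1N\exp\Big(s(x_i,x_i-\bar x)+\frac s2|x_i-\bar x|^2\Big)\le\frac{e^{8s}}N.$$
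The average of the left hand side over $i$ is $\E\sum_i\nu_s(i)^2$, because $\nu_s$ is the conditional distribution of $x$. So (\ref{atom}) gives
$$N\le2e^{8s}\le2\exp\big(16K^2r^{1/3}\big),$$
and Proposition \ref{packing} is proved. \qed

\section{Proof of Theorem \ref{main2}.}

\subsection{Stereographic coordinates}
The points $u_f$ may be very close to each other. We shall magnify their clusters by changing the normalization.

Fix a finite set of at least two pencils; it suffices to bound its cardinality. The map $u$ is continuous and non-constant on the connected set $V\setminus\{0\}$, so $L$ contains infinitely many positive isotropic rays. Choose a positive isotropic vector $l_\infty$ which is not proportional to $Q(\alpha)$ for any non-zero $\alpha\in U_f$ and any of our pencils $f$. Choose a positive isotropic vector $l_0$ with $l_0\cdot l_\infty=\frac12$. Let $A=\{l_0,l_\infty\}^\perp$, with the Euclidean norm $|p|^2=-p\cdot p$. For $p\in A$ put $\hat p=l_0+p+|p|^2l_\infty$. Then
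$$\hat p\cdot\hat p'=\tfrac12|p-p'|^2,\qquad\hat p\cdot l_\infty=\tfrac12,$$
and every positive isotropic ray contains either $l_\infty$ or exactly one vector $\hat p$. So the ray of $Q(v)$, $v\ne0$, defines a point $p(v)\in A\cup\{\infty\}$. By Lemma \ref{pencil}, our pencils are represented bijectively by a finite set $Z\subset A$.

Let $D(c,\rho)\subset A$ be the closed ball with center $c$ and radius $\rho$. For $\rho>0$, the vector $h=(\hat c+\rho^2l_\infty)/\rho$ is a normalization, which we call {\it adapted} to this ball. We have $h\cdot\hat p=(\rho^2+|p-c|^2)/2\rho$ and $h\cdot l_\infty=1/2\rho$. Hence the points $u,u',u_\infty$ of the unit sphere of $h^\perp$ which correspond to $p,p',\infty$ satisfy
\begin{equation}\label{stereo}
\begin{split}
|u-u'|^2&=\frac{4\rho^2|p-p'|^2}{(\rho^2+|p-c|^2)(\rho^2+|p'-c|^2)},\\
|u-u_\infty|^2&=\frac{4\rho^2}{\rho^2+|p-c|^2}.
\end{split}
\end{equation}

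\begin{lem}\label{cover}
Let $0<\delta\le1$. Any subset $Z'\subset Z$ lying in a ball of radius $\rho>0$ can be covered by at most $\exp(C\delta^{-8}r^{1/3})$ balls of radius $\delta\rho$ with centers in $Z'$.
\end{lem}

\begin{proof}
Take for the centers a maximal subset of $Z'$ with mutual distances at least $\delta\rho$. In the adapted normalization, the corresponding points of the sphere are at distance at least $\delta$ from each other by (\ref{stereo}). So Proposition \ref{packing} applies.
\end{proof}

\subsection{The weight of a ball}
For a ball $D=D(c,\rho)$, let $d(D)$ be the largest dimension of a subspace $V'\subset V$ such that $p(v)\in D$ for all non-zero $v\in V'$. We call $\lambda(D)=d(D)-1$ the {\it weight} of $D$. The weight is monotone with respect to inclusion, it is less than $q$, and $\lambda(D)\ge1$ if $D$ meets $Z$.

The condition $p(v)\in D$ means that the Hermitian form $(\hat c-\rho^2l_\infty)\cdot Q(v)$ is non-positive at $v$. Therefore $d(D)$ is the number of non-positive eigenvalues of this form, and there is a subspace of dimension $q-d(D)$ whose non-zero vectors all satisfy $p(v)\notin D$.

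\begin{lem}\label{add}
There is an absolute constant $\varepsilon\in(0,\frac1{100})$ such that, for any $c_1,c_2\in A$ with $|c_1-c_2|=\ell>0$,
$$\lambda\big(D(c_1,\varepsilon\ell)\big)+\lambda\big(D(c_2,\varepsilon\ell)\big)\le\lambda\big(D(c_1,\ell/\varepsilon)\big).$$
\end{lem}

\begin{proof}
Denote the three balls by $D_1$, $D_2$, and $D$. Choose subspaces $V_1$, $V_2$, $V_3$ of dimensions $d(D_1)$, $d(D_2)$, $q-d(D)$ whose non-zero vectors are mapped by $p$ to $D_1$, to $D_2$, and to the complement of $D$, respectively. These subspaces have pairwise trivial intersections. If the inequality fails, then
$$U=(V_1\oplus V_2)\cap V_3$$
has dimension at least $2$.

Use the normalization adapted to $D(c_1,\ell)$. By (\ref{stereo}), the points $c_1,c_2,\infty$ correspond to points $o_1,o_2,o_3$ of the sphere with mutual distances at least $\sqrt2$, and $|u(v)-o_j|\le2\varepsilon$ for non-zero $v\in V_j$. So, for $v\in V_j$ and $w\in V_k$, formula (\ref{chord}) gives
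\begin{align}
\|v\wedge w\|&\le3\varepsilon|v||w|&&\text{if }j=k,\label{same}\\
0.9\,|v||w|\le\|v\wedge w\|&\le\sqrt2\,|v||w|&&\text{if }j\ne k.\label{different}
\end{align}
Write a non-zero element of $U$ as $v_3=v_1+v_2$ with $v_j\in V_j$. All three vectors are non-zero, and $v_1\wedge v_2=v_1\wedge v_3=v_3\wedge v_2$. By (\ref{different}), the ratio of any two of the numbers $|v_j|$ is at most $2$.

In particular, the projection $U\to V_1$ is injective. We can thus choose $v_3=v_1+v_2$ and $w_3=w_1+w_2$ in $U$ with $v_1,w_1$ orthonormal. The norms of all six vectors lie between $1/2$ and $2$. The form
$$\varphi=v_1\wedge w_2-w_1\wedge v_2=v_3\wedge w_3-v_1\wedge w_1-v_2\wedge w_2$$
satisfies $\|\varphi\|\le27\varepsilon$ by (\ref{same}).

On the other hand, $|Q(v)-|v|^2(h+o_1)|\le2\varepsilon|v|^2$ on $V_1$, and polarization gives $|Q(v_1,w_1)|\le4\varepsilon$. Similarly, $|Q(v)|=\sqrt2|v|^2$ gives $|Q(w_2,v_2)|\le12$. By (\ref{basic}),
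$$|\langle v_1\wedge w_2,\,w_1\wedge v_2\rangle|=|Q(v_1,w_1)\cdot Q(w_2,v_2)|\le48\varepsilon.$$
Together with (\ref{different}), this yields $\|\varphi\|^2\ge0.4-96\varepsilon$. For $\varepsilon=10^{-3}$ the two estimates of $\|\varphi\|$ are incompatible.
\end{proof}

\begin{lem}\label{annuli}
There is an absolute constant $C_2\ge1$ such that, for any $c\in Z$, at most $C_2q$ of the annuli $\{p:2^j\le|p-c|<2^{j+1}\}$, $j\in\mathbb Z$, meet $Z$.
\end{lem}

\begin{proof}
If $Z$ has a point at distance $\ell>0$ from $c$, then
$$\lambda\big(D(c,\ell/\varepsilon)\big)\ge\lambda\big(D(c,\varepsilon\ell)\big)+1$$
by Lemma \ref{add}. Since the weights of the balls centered at $c$ lie between $1$ and $q-1$, an increasing sequence of such distances with consecutive ratios at least $\varepsilon^{-2}$ has fewer than $q$ terms. The assertion follows.
\end{proof}

\subsection{Counting the pencils}
Put $R=1+2/\varepsilon$ and $\sigma=\varepsilon/R$. Let $M$ be the bound of Lemma \ref{cover} for $\delta=\sigma/2$, and let $M_1=2C_2qM$. As $q\le2r$ by Lemma \ref{pencil}$(iii)$, we have
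\begin{equation}\label{M1}
\log M_1\le Cr^{1/3}.
\end{equation}

\begin{lem}\label{split}
Any subset $Z'\subset Z$ with $|Z'|\ge2$ contains two points $c_1,c_2$, at some distance $\ell>0$ from each other, such that each of the balls $D(c_1,\sigma\ell)$ and $D(c_2,\sigma\ell)$ contains at least $|Z'|/M_1$ points of $Z'$.
\end{lem}

\begin{proof}
Among the balls which have center in $Z'$ and contain at least $|Z'|/M_1$ points of $Z'$, choose one of the smallest radius, say $D(c_1,\rho)$, $\rho\ge0$. Then $D(c_1,\rho/\sigma)$ contains at most half of $Z'$. This is clear if $\rho=0$. If $\rho>0$, the intersection of $Z'$ with this ball is covered by at most $M$ balls of radius $\rho/2$ with centers in $Z'$, and each of them contains fewer than $|Z'|/M_1$ points of $Z'$.

By Lemma \ref{annuli}, at least $|Z'|/(2C_2q)$ of the points of $Z'$ outside $D(c_1,\rho/\sigma)$ lie in a single annulus $2^j\le|p-c_1|<2^{j+1}$. Apply Lemma \ref{cover} to the set of these points. We find among them a point $c_2$ such that $D(c_2,\sigma2^j)$ contains at least $|Z'|/M_1$ points of $Z'$. The distance $\ell=|c_1-c_2|$ satisfies $\ell\ge2^j$ and $\ell>\rho/\sigma$, as required.
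\end{proof}

We now show by induction on $k\ge0$ that, for $\rho>0$,
\begin{equation}\label{induction}
|Z\cap D(c,\rho)|\ge M_1^k\quad\text{implies}\quad\lambda\big(D(c,R\rho)\big)\ge2^k.
\end{equation}
For $k=0$ this holds because the ball meets $Z$. For $k\ge1$, apply Lemma \ref{split} to $Z'=Z\cap D(c,\rho)$. Each ball $D(c_j,\sigma\ell)$ contains at least $M_1^{k-1}$ points of $Z$. Since $R\sigma=\varepsilon$, the induction hypothesis shows that both balls $D(c_j,\varepsilon\ell)$ have weight at least $2^{k-1}$. By Lemma \ref{add}, the weight of $D(c_1,\ell/\varepsilon)$ is at least $2^k$. This ball is contained in $D(c,R\rho)$, because $|c_1-c|\le\rho$ and $\ell\le2\rho$. This proves (\ref{induction}).

Finally, take a ball which contains $Z$, and let $k=\lceil\log_2q\rceil$. All weights are less than $q$, so (\ref{induction}) gives $|Z|<M_1^k$. By (\ref{M1}),
$$\log|Z|\le Cr^{1/3}\log q.$$
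This proves Theorem \ref{main2}, and with it Theorem \ref{main1}. \qed

\section{Some applications.}

\subsection{K\"ahler groups}
A {\it K\"ahler group} is the fundamental group of a compact K\"ahler manifold. Denote by $\Pi_g$ the fundamental group of a closed orientable surface of genus $g$.

\begin{cor}\label{groups}
A K\"ahler group $G$ with first Betti number $b_1\ge4$ has at most $\exp(Cb_1^{2/3}\log b_1)$ finitely generated normal subgroups $G'$ such that $G/G'\simeq\Pi_g$ for some $g\ge2$.
\end{cor}

\begin{proof}
Write $G=\pi_1(X)$. Replacing $X$ by $X\times\mathbb P^1$ if necessary, we may assume that $\dim X\ge2$. By a theorem of Catanese \cite{Ca2}, an epimorphism $\pi_1(X)\to\Pi_g$, $g\ge2$, with finitely generated kernel is induced by a pencil of genus $g$. So distinct subgroups $G'$ come from distinct pencils. Since $b_1=2q$, Theorem \ref{main1} applies.
\end{proof}

In view of the examples of \cite{Sa}, Corollary \ref{groups} is false for fundamental groups of closed aspherical $4$-manifolds.

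\subsection{Surfaces of general type}

\begin{cor}
If $X$ is a minimal complex surface of general type, then
$$N(X)\le\exp\big(C\,(K_X^2)^{1/3}\log(2K_X^2)\big).$$
\end{cor}

\begin{proof}
We may assume that $N(X)\ge2$, so that $q\le2r$ by Lemma \ref{pencil}$(iii)$. Noether's inequality gives $r\le p_g\le\frac12K_X^2+2$. It remains to apply Theorem \ref{main2}.
\end{proof}

\end{document}
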